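# A short proof of global existence for the chemotaxis–consumption system with singular sensitivity and nonlinear diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lankeit proved that the Neumann problem for $u_t=\nabla\cdot(D(u)\nabla u-\frac uv\nabla v)$, $v_t=\Delta v-uv$, with $D(s)\ge\delta s^{m-1}$, has global locally bounded solutions in dimension $N\ge2$ if $m>1+\frac N4$. We give a short proof, in which one differential inequality bounds $u$ in $L^p$ for every finite $p$. It uses no maximal Sobolev regularity and no case distinctions. Without extra work it covers the larger range $m>\frac32-\frac1N$, and thus every $m>1$ in the plane.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded smooth domain and let $Q_T=\Omega\times(0,T)$. We consider the following version of a model of Keller and Segel [4]:

$$
\begin{cases}
u_t=\nabla\cdot\big(D(u)\nabla u-\frac uv\nabla v\big),\qquad v_t=\Delta v-uv&\text{in }\Omega\times(0,\infty),\\
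\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Omega .
\end{cases}\tag{1}
$$

Put $\Phi(s)=\int_0^sD$. A *locally bounded global weak solution* is a pair $u\ge0$, $v>0$ with the following properties. For every $T>0$,

$$u,\ v,\ 1/v,\ |\nabla v|\in L^\infty(Q_T),\qquad \Phi(u)\in L^2(0,T;H^1(\Omega)),$$

and for all $\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$,

$$
\begin{aligned}
\iint u\varphi_t+\int_\Omega u_0\varphi(\cdot,0)&=\iint\Big(\nabla\Phi(u)-\frac uv\nabla v\Big)\cdot\nabla\varphi,\\
\iint v\varphi_t+\int_\Omega v_0\varphi(\cdot,0)&=\iint\big(\nabla v\cdot\nabla\varphi+uv\varphi\big).
\end{aligned}\tag{2}
$$

**Theorem.** *Let $\delta>0$ and $m>\frac32-\frac1N$. Let $D\in C^0([0,\infty))$ satisfy*

$$D(s)\ge\delta s^{m-1}\qquad\text{for all }s\ge0.\tag{3}$$

*Let $0\le u_0\in L^\infty(\Omega)$ and $v_0\in W^{1,\infty}(\Omega)$, with $v_0>0$ in $\overline\Omega$.*

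*(a) Problem (1) has a locally bounded global weak solution.*

*(b) If moreover $D\in C^1([0,\infty))$, $D(0)>0$ and $u_0\in C^\alpha(\overline\Omega)$ for some $\alpha\in(0,1)$, then this solution is classical:*

$$u,v\in C^0(\overline\Omega\times[0,\infty))\cap C^{2,1}(\overline\Omega\times(0,\infty)).$$

### Previous results

Lankeit [7, Theorems 1.1 and 1.2] proved (b) and (a) for $D\in C^1$ and $m>1+\frac N4$. To my knowledge, this is the best previous result on classical or locally bounded solutions of (1) with large data, and his is the only proof.

The core of that proof is a bound for $u$ in $L^p$ with some $p>N$, reached through thirteen lemmas [7, Lemmas 3.1–3.13]. A space-time bound for $\nabla\log v$ gives mixed-norm bounds for $u$. These give a lower bound for $v$ and, by maximal Sobolev regularity, a bound for $\nabla v$. Both are then fed back into the equation for $u$. The exponents are matched separately in several ranges of $m$ and $N$.

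Related results concern weaker notions of solution or weaker singularities; see also the survey [8].

- Winkler [16] constructed generalized solutions for $D\equiv1$ and $N=2$. Yan and Li [18] did so for $D(s)=ms^{m-1}$ and $m>\frac32-\frac1N$. Neither paper proves local boundedness.
- Winkler [17] obtained bounded solutions for $m>\frac32-\frac1N$ when $1/v$ is replaced by $v^{-\kappa}$ with $\kappa<1$.
- Shi, Wang and Yang [12] obtained classical solutions in all dimensions when $D\equiv1$ and the factor $1/v$ is absent.

### What is new

Lemma 1 below replaces the thirteen lemmas. With $w=\text{const}-\log v$, we differentiate the single functional

$$\int_\Omega\Big(G(u)+u^pw+Cw^{1+\frac p{m-1}}\Big),\qquad G''(s)=ps^{p-2}D(s).$$

Its first two terms dissipate a weighted square of the flux of $u$. The sink $-|\nabla w|^2$ in the equation for $w$ then lets us absorb all cross terms. The computation needs only integration by parts, the inequalities of Young and Hölder, and one compact Sobolev embedding. It requires no lower bound for $v$ and no parabolic regularity theory.

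Sections 3 and 4 complete the proof by standard methods. One approximating sequence gives both (a) and (b), so no local existence theorem or continuation criterion for (1) is needed. No result of [7] is used.

Since $1+\frac N4\ge\frac32>\frac32-\frac1N$, the range of $m$ is larger than in [7] in every dimension. As in [7], there is no upper bound or monotonicity condition on $D$, the domain need not be convex, and the estimates depend on $T$.

The substitution $w$ is taken from [16, 7]. For $p=1$, the integral $\int(G(u)+u^pw)$ is the usual free energy of a drift–diffusion equation with potential $w$. Signal-weighted integrals of $u^p$ are familiar in chemotaxis from [15, 14].

*Remark on the data.* Theorem 1.2 of [7] is printed for $u_0\in L^{\max\{1,m-1\}}(\Omega)$, but its conclusion $u\in L^\infty(Q_T)$ forces $u_0\in L^\infty(\Omega)$. Indeed, testing (2) with $\psi(x)(1-t/\varepsilon)_+$ gives $\int_\Omega u_0\psi=\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^\varepsilon\int_\Omega u\psi$ for smooth $\psi$, so $\|u_0\|_\infty\le\|u\|_{L^\infty(Q_T)}$. Thus (a) covers every $u_0$ for which that statement can hold.

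## 2. The main estimate

We write $\int$ for $\int_\Omega$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\mathcal C^l$ for the parabolic Hölder space $C^{l,l/2}$.

Call $(D,u_0,v_0)$ *smooth data* if

- $D\in C^\infty(\mathbb R)$ is positive and satisfies (3), and
- $u_0,v_0\in C^\infty(\overline\Omega)$ satisfy $u_0\ge0$ and $v_0>0$ in $\overline\Omega$, and $\partial_\nu u_0=\partial_\nu v_0=0$.

A *regular solution* is a solution $u,v\in\mathcal C^{5/2}(\overline{Q_T})$ of (1) with smooth data, such that $u\ge0$ and $v>0$ in $\overline{Q_T}$.

In Sections 2 and 3, $(u,v)$ is a regular solution and $K\ge1$ is a number such that

$$\|u_0\|_\infty,\quad\|v_0\|_{W^{1,\infty}},\quad\|1/v_0\|_\infty,\quad\max_{[0,\|u_0\|_\infty]}D\quad\le K.\tag{4}$$

The positive constants $c,C,\Lambda$ depend only on $\Omega,m,\delta,K,T$ and the exponent $p$.

By the maximum principle $v\le K$, so $w:=1+\log(K/v)\ge1$. The system becomes

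$$u_t=\nabla\cdot J,\qquad J:=D(u)\nabla u+u\nabla w,\qquad w_t=\Delta w-|\nabla w|^2+u,\tag{5}$$

with $J\cdot\nu=\partial_\nu w=0$ on $\partial\Omega$. Integration gives $\int u=\int u_0$ and $\frac d{dt}\int w\le\int u_0$. Hence

$$\int(u+w)\le C\qquad\text{on }[0,T].\tag{6}$$

We use one interpolation inequality. Let $2\le q<\infty$ with $\frac1q>\frac12-\frac1N$, and let $0<\gamma\le1$ and $\varepsilon>0$. Then

$$\|z\|_q\le\varepsilon\|\nabla z\|_2+C(\varepsilon,q,\gamma,\Omega)\Big(\int|z|^\gamma\Big)^{1/\gamma}\qquad\text{for all }z\in H^1(\Omega).\tag{7}$$

For $\gamma=1$ this is Ehrling's lemma for the compact embedding $H^1\subset L^q$. The case $\gamma<1$ follows, because Hölder's and Young's inequalities give $\|z\|_1\le\eta\|z\|_q+C_\eta(\int|z|^\gamma)^{1/\gamma}$ for every $\eta>0$.

**Lemma 1.** *For every $p>2m$ we have $\int u^p\le C$ on $[0,T]$.*

*Proof.* Put $\sigma=m-1>0$ and $k=p/\sigma$, so that $p>2$ and $k>2$. Define $G\ge0$ on $[0,\infty)$ by $G''(s)=ps^{p-2}D(s)$ and $G(0)=G'(0)=0$.

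**Step 1: completing the square.** By (5) and integration by parts,

$$
\begin{aligned}
\frac d{dt}\int G(u)&=-p\int u^{p-2}\,D(u)\nabla u\cdot J,\\
\frac d{dt}\int u^pw&=-p\int u^{p-2}\,u\nabla w\cdot J-\int u^p|\nabla w|^2+\int u^{p+1}+\int R,
\end{aligned}
$$

where

$$R=-p(p-1)\,u^{p-2}w\,\nabla u\cdot J-p\,u^{p-1}\nabla u\cdot\nabla w .$$

Adding the two identities gives

$$\frac d{dt}\int\big(G(u)+u^pw\big)+\int\Big(pu^{p-2}|J|^2+u^p|\nabla w|^2\Big)=\int R+\int u^{p+1}.\tag{8}$$

By (3) we have $\delta^2u^{2\sigma}|\nabla u|^2\le|D(u)\nabla u|^2\le2|J|^2+2u^2|\nabla w|^2$. Multiplying by $\frac14u^{p-2}$, we find

$$pu^{p-2}|J|^2+u^p|\nabla w|^2\ \ge\ \frac{\delta^2}4u^{p+2\sigma-2}|\nabla u|^2+\frac12u^p|\nabla w|^2.\tag{9}$$

**Step 2: absorbing the cross terms.** The contribution of $D(u)\nabla u$ to $R$ is nonpositive. Since $w\ge1$, it follows that

$$R\le p^2w\,u^{p-1}|\nabla u||\nabla w|\le\frac{\delta^2}8u^{p+2\sigma-2}|\nabla u|^2+\frac{2p^4}{\delta^2}\,u^{p-2\sigma}w^2|\nabla w|^2 .$$

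Young's inequality with exponents $\frac k{k-2}$ and $\frac k2$ gives

$$\frac{2p^4}{\delta^2}\,u^{p-2\sigma}w^2\le\frac12u^p+\Lambda w^k.$$

Inserting these bounds and (9) into (8), we obtain

$$\frac d{dt}\int\big(G(u)+u^pw\big)+\frac{\delta^2}8\int u^{p+2\sigma-2}|\nabla u|^2\le\Lambda\int w^k|\nabla w|^2+\int u^{p+1}.\tag{10}$$

Next, test the equation for $w$ with $w^k$. As $\int w^k\Delta w\le0$,

$$\frac1{k+1}\frac d{dt}\int w^{k+1}+\int w^k|\nabla w|^2\le\int uw^k.\tag{11}$$

Set

$$E=\int\Big(G(u)+u^pw+\frac{\Lambda+1}{k+1}\,w^{k+1}\Big),\qquad Y=\max\{u^\sigma,w\}\ge1,\qquad z=Y^{\frac k2+1}.$$

The function $z=\max\{u^{p/2+\sigma},w^{k/2+1}\}$ is Lipschitz, and almost everywhere

$$|\nabla z|^2\le C\big(u^{p+2\sigma-2}|\nabla u|^2+w^k|\nabla w|^2\big).$$

Also $u^p\le Y^k$ and $w^k\le Y^k$. Adding $\Lambda+1$ times (11) to (10) therefore gives

$$E'+c\int|\nabla z|^2\le C\int uY^k.\tag{12}$$

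**Step 3: the source term.** The hypothesis on $m$ says that $1-2\sigma<\frac2N$. So we can fix $\theta\in(0,\frac2N)$ with $1-\theta\le2\sigma$. Then $\theta<1$ and $u^{1-\theta}\le Y^{(1-\theta)/\sigma}\le Y^2$. By Hölder's inequality and conservation of mass,

$$\int uY^k\le\int u^\theta z^2\le\|u_0\|_1^\theta\,\|z\|_q^2,\qquad\text{where }\ \frac1q=\frac{1-\theta}2>\frac12-\frac1N .$$

Since $u+w\ge1$, we have $Y\le(u+w)^m$. In other words, $z^\gamma\le u+w$ for $\gamma=\frac2{m(k+2)}$. Thus $\int z^\gamma\le C$ by (6).

Now (7), with $\varepsilon$ small, bounds the right-hand side of (12) by $c\int|\nabla z|^2+C$. Hence $E'\le C$. Finally, $E(0)\le C$ by (4), and $\int u^p\le E$ because $w\ge1$. ∎

## 3. From $L^p$ to $L^\infty$

For $0<t\le T$, the Neumann heat kernel $\Gamma\ge0$ of $\Omega$ satisfies the classical bounds (see [1, 10])

$$|\nabla_x^j\Gamma(x,y,t)|\le Ct^{-\frac{N+j}2}e^{-c|x-y|^2/t},\qquad j=0,1.$$

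They imply

$$\|\nabla^je^{t\Delta}f\|_\infty\le Ct^{-\frac j2-\frac N{2p}}\|f\|_p\quad(j=0,1),\qquad\|\nabla e^{t\Delta}f\|_\infty\le C\|f\|_{W^{1,\infty}}.\tag{13}$$

The first estimate is Hölder's inequality. For the second, write $\nabla e^{t\Delta}f(x)=\int\nabla_x\Gamma(x,y,t)\,(f(y)-f(x))\,dy$.

**Lemma 2.** *We have $u+v+\frac1v+|\nabla v|\le C$ in $Q_T$.*

*Proof.* Fix $p>\max\{2m,N+2\}$. Apply Duhamel's formula to $w$, dropping the term $-|\nabla w|^2$, and to $v$. Lemma 1, (13) and $v\le K$ give

$$
\begin{aligned}
\|w(t)\|_\infty&\le C+C\int_0^t(t-s)^{-\frac N{2p}}\|u(s)\|_p\,ds\le C,\\
\|\nabla v(t)\|_\infty&\le C+C\int_0^t(t-s)^{-\frac12-\frac N{2p}}\|u(s)\|_p\,ds\le C.
\end{aligned}
$$

So $1/v$ and $\nabla w=-\nabla v/v$ are bounded, and $\|u\nabla w\|_{L^p(Q_T)}\le C$.

We bound $u$ by Stampacchia's truncation method. For $\ell\ge K$ let $y=(u-\ell)_+$, and let $A(\ell)$ be the measure of $\{u>\ell\}\subset Q_T$. On this set $D(u)\ge\delta$, and $y(\cdot,0)=0$. Testing $u_t=\nabla\cdot J$ with $y$ and using Young's and Hölder's inequalities gives

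$$\sup_{t\le T}\int y^2+\iint_{Q_T}|\nabla y|^2\le C\iint_{\{u>\ell\}}|u\nabla w|^2\le CA(\ell)^{1-\frac2p}.$$

By the parabolic Sobolev inequality [6, Ch. II, §3], the left-hand side is at least $c\|y\|^2_{L^r(Q_T)}$ with $r=\frac{2(N+2)}N$. Therefore

$$A(h)\le\frac{C_0}{(h-\ell)^r}\,A(\ell)^b\quad\text{for all }h>\ell\ge K,\qquad b=\Big(1-\frac2p\Big)\frac{N+2}N>1 .$$

Stampacchia's lemma [5, Ch. II, Lemma B.1] states that a nonincreasing function $A\ge0$ with this property vanishes at $K+d$, where $d^r=2^{rb/(b-1)}C_0A(K)^{b-1}$. As $A(K)\le|Q_T|$, we conclude that $u\le C$. ∎

## 4. Construction of the solution

We use two standard facts about scalar linear equations. Here $0<\tau<T$, and all bounds may depend on $\Omega$ and $T$.

**(H) Hölder estimate** ([9, Ch. VI]; [11, Theorem 1.3 and the remarks following it]). Let $y$ be a weak solution of $y_t=\nabla\cdot(a\nabla y+F)+f$ in $Q_T$ with zero flux through $\partial\Omega$. Assume $1/M\le a\le M$ and $|y|,|F|,|f|\le M$. Then $y$ is bounded in $\mathcal C^\beta(\overline\Omega\times[\tau,T])$, where $\beta\in(0,\frac12]$ and the bound depend only on $M$ and $\tau$. If $y(\cdot,0)\in C^\alpha(\overline\Omega)$, this also holds for $\tau=0$, with additional dependence on $\alpha$ and $\|y(\cdot,0)\|_{C^\alpha}$.

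**(S) Schauder theory** ([6, Ch. IV, Theorems 5.3 and 10.1]). Let $0<\beta<1$, let $a,B,g,f\in\mathcal C^\beta(\overline{Q_T})$ with $a\ge1/M$, and let $y_0\in C^{2+\beta}(\overline\Omega)$ with $\partial_\nu y_0=0$. Then

$$y_t=a\Delta y+B\cdot\nabla y+gy+f,\qquad\partial_\nu y=0,\qquad y(\cdot,0)=y_0$$

has a unique solution in $\mathcal C^{2+\beta}(\overline{Q_T})$. Its norm is bounded in terms of $\beta$, $M$ and the norms of $a,B,g,f,y_0$. Its norm on $\overline\Omega\times[\tau,T]$ is bounded in terms of $\beta$, $M$, $\tau$, $\sup|y|$ and the norms of $a,B,g,f$ on $\overline\Omega\times[\tau/2,T]$ alone.

**Lemma 3.** *Let $(u,v)$ be a regular solution. Assume that $u,v,1/v,|\nabla v|\le M$ in $Q_T$, and that $D,1/D,|D'|\le M$ on $[0,\max u]$. Then $v$ and $\Phi(u)$ are bounded in $\mathcal C^{2+\beta}(\overline\Omega\times[\tau,T])$, where $\beta>0$ and the bound depend only on $M,\tau,T,\Omega$. This also holds for $\tau=0$, with additional dependence on the $C^3$ norms of $u_0$, $v_0$ and $\Phi(u_0)$.*

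*Proof.* By (H), the functions $u$ and $v$, and hence $D(u)$, are bounded in $\mathcal C^\beta$ for $t\ge\tau/4$. By (S), $v$, and hence $\log v$, is bounded in $\mathcal C^{2+\beta}$ for $t\ge\tau/2$. Now apply (S) to $y=\Phi(u)$, which solves

$$y_t=D(u)\Delta y-\nabla\log v\cdot\nabla y-uD(u)\,\Delta\log v,\qquad\partial_\nu y=0.\qquad∎$$

**Lemma 4.** *For smooth data and any $T>0$ there is a regular solution on $Q_T$.*

*Proof.* Given $\hat u\in X:=\mathcal C^{3/2}(\overline{Q_T})$, use (S) to solve in turn the linear Neumann problems

$$v_t=\Delta v-\hat uv,\quad v(\cdot,0)=v_0;\qquad\quad u_t=\nabla\cdot\big(D(\hat u)\nabla u-u\nabla\log v\big),\quad u(\cdot,0)=u_0 .$$

The first has a solution $v\in\mathcal C^{5/2}$, which is positive by the maximum principle. So the second, when expanded, has coefficients in $\mathcal C^{1/2}$. Its solution $u\in\mathcal C^{5/2}$ is nonnegative, again by the maximum principle.

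The map $S:\hat u\mapsto u$ takes bounded subsets of $X$ to bounded subsets of $\mathcal C^{5/2}$, and so does $\hat u\mapsto v$. Hence $S:X\to X$ is compact. Compactness and uniqueness for the linear problems show that $S$ is continuous.

Suppose $u=\lambda S(u)$ with $\lambda\in[0,1]$. By linearity of the second problem, $(u,v)$ is a regular solution with data $(D,\lambda u_0,v_0)$. Lemma 2, and Lemma 3 with $\tau=0$, bound $\Phi(u)$, and hence $u$, in $\mathcal C^{2+\beta}(\overline{Q_T})\subset X$, uniformly in $\lambda$. By the Leray–Schauder theorem in Schaefer's form [3, Theorem 11.3], the continuous compact map $S$ therefore has a fixed point. ∎

**Proof of the Theorem, part (a).** Fix $0\le\rho\in C_c^\infty((0,1))$ with integral $1$, and set

$$D_n(s)=\int_0^1\rho(\xi)\,D\big(|s+\xi/n|\big)\,d\xi,\qquad u_{0n}=e^{\Delta/n}u_0,\qquad v_{0n}=e^{\Delta/n}v_0 .$$

These are smooth data, with the same $\delta$ and $m$. By the maximum principle and (13), they satisfy (4) with $K$ independent of $n$. Moreover $u_{0n}\to u_0$ and $v_{0n}\to v_0$ in $L^2(\Omega)$, and $\Phi_n(s):=\int_0^sD_n\to\Phi(s)$ locally uniformly on $[0,\infty)$.

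Let $(u_n,v_n)$ be a corresponding regular solution on $Q_n$, given by Lemma 4. Fix $T$ and let $n\ge T$. Lemma 2 bounds $u_n$, $v_n$, $1/v_n$ and $\nabla v_n$ in $L^\infty(Q_T)$, uniformly in $n$. Testing the first equation with $\Phi_n(u_n)$ gives

$$\iint_{Q_T}|\nabla\Phi_n(u_n)|^2\le2\int_\Omega\int_0^{u_{0n}(x)}\Phi_n(s)\,ds\,dx+\iint_{Q_T}\Big|\frac{u_n}{v_n}\nabla v_n\Big|^2\le C.$$

So $\Phi_n(u_n)$ is bounded in $L^2(0,T;H^1)$. By the equations, $\partial_tu_n$ and $\partial_tv_n$ are bounded in $L^2(0,T;(H^1)^*)$.

The embeddings $L^2\subset(H^1)^*$ and $W^{1,\infty}\subset C^0(\overline\Omega)$ are compact. The Aubin–Lions lemma [13, Corollary 4] and a diagonal argument thus give a subsequence such that, for every $T$,

$$u_n\to u\ \text{ in }C^0([0,T];(H^1)^*),\qquad v_n\to v\ \text{ in }C^0(\overline{Q_T}),\qquad(u_n,\nabla v_n)\overset{*}{\rightharpoonup}(u,\nabla v)\ \text{ in }L^\infty(Q_T).$$

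By the first convergence, $\iint_{Q_T}\Phi_n(u_n)(u_n-u)\to0$. By the last, $\iint_{Q_T}\Phi(u)(u_n-u)\to0$. Since $\Phi_n\to\Phi$ locally uniformly, we get

$$\iint_{Q_T}\big(\Phi(u_n)-\Phi(u)\big)(u_n-u)\to0 .$$

As $\Phi$ is strictly increasing, $u_n\to u$ almost everywhere along a further diagonal subsequence. Consequently $\Phi_n(u_n)\rightharpoonup\Phi(u)$ in $L^2(0,T;H^1)$, and $u_n/v_n\to u/v$ in $L^2(Q_T)$. We can now pass to the limit in every term of (2), and the bounds of Lemma 2 persist. This proves (a).

**Part (b).** Now $D$ is positive and $C^1$ on $[0,\infty)$. So $D_n$, $1/D_n$ and $D_n'$ are bounded on compact subsets of $[0,\infty)$, uniformly in $n$. Lemma 3 then bounds $v_n$ and $\Phi_n(u_n)$ in $\mathcal C^{2+\beta}(\overline\Omega\times[\tau,T])$ whenever $0<\tau<T$.

Thus $v$ and $\Phi(u)$ belong to $C^{2,1}(\overline\Omega\times(0,\infty))$ and have zero normal derivative. The same holds for $u$, because $\Phi^{-1}\in C^2$. By (2), the differential equations in (1) hold pointwise.

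It remains to check continuity at $t=0$. For $v$ it follows from the uniform convergence above. We have $u\in L^2(0,T;H^1)$ and $u_t\in L^2(0,T;(H^1)^*)$, so $u\in C^0([0,T];L^2)$ (as in [2, §5.9]). It is a bounded weak solution of the equation in (H), with $a=D(u)$, $F=-\frac uv\nabla v$, $f=0$ and initial value $u_0\in C^\alpha(\overline\Omega)$. So (H) with $\tau=0$ gives $u\in C^0(\overline{Q_T})$. ∎

## References

1. S. D. Eidel'man, S. D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, *Trans. Moscow Math. Soc.* 23 (1970).
2. L. C. Evans, *Partial Differential Equations*, 2nd ed., Amer. Math. Soc., 2010.
3. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
4. E. F. Keller, L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, *J. Theoret. Biol.* 30 (1971).
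5. D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.
6. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
7. J. Lankeit, Locally bounded global solutions to a chemotaxis consumption model with singular sensitivity and nonlinear diffusion, *J. Differential Equations* 262 (2017). Statements and numbering refer to arXiv:1608.05255.
8. J. Lankeit, M. Winkler, Depleting the signal: analysis of chemotaxis-consumption models – a survey, arXiv:2304.02449.
9. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
10. X. Mora, Semilinear parabolic problems define semiflows on $C^k$ spaces, *Trans. Amer. Math. Soc.* 278 (1983).
11. M. M. Porzio, V. Vespri, Hölder estimates for local solutions of some doubly nonlinear degenerate parabolic equations, *J. Differential Equations* 103 (1993).
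12. F. Shi, W. Wang, G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.
13. J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987).
14. Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, *J. Math. Anal. Appl.* 381 (2011).
15. M. Winkler, Absence of collapse in a parabolic chemotaxis system with signal-dependent sensitivity, *Math. Nachr.* 283 (2010).
16. M. Winkler, The two-dimensional Keller–Segel system with singular sensitivity and signal absorption: global large-data solutions and their relaxation properties, *Math. Models Methods Appl. Sci.* 26 (2016).
17. M. Winkler, Approaching logarithmic singularities in quasilinear chemotaxis-consumption systems for near-critical sensitivity exponents, *Discrete Contin. Dyn. Syst. Ser. B* 27 (2022).
18. J. Yan, Y. Li, Global generalized solutions to a nonlinear Keller–Segel equation with singular sensitivity, arXiv:1803.05213.
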